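\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\let\le=\leqslant
\let\ge=\geqslant
\let\eps=\varepsilon
\newcommand{\EO}{\operatorname{EO}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\Reals}{\mathbb{R}}
\newcommand{\Integers}{\mathbb{Z}}
\newcommand{\one}{\boldsymbol{1}}
\newcommand{\Res}{\mathcal{R}}
\newcommand{\En}{\mathcal{E}}

\begin{document}

\title{\Large\bf Effective resistance and deconfinement\\ for Eulerian orientations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
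Divide the number of orientations of a graph that are unbalanced only at two given vertices by the number of Eulerian orientations. In the ice model this ratio is the correlation of two monopoles, and the monopoles are called deconfined if it stays bounded away from zero. We show that the ratio equals $\exp(-2R)$ up to a second-order error, where $R$ is the effective resistance between the two vertices, for every graph whose unit currents are small in $\ell^{2-\eta}$ for some $\eta>0$. No expansion or symmetry is required, and neither the assumption nor the error involves the number of vertices. Deconfinement follows for all graphs of bounded degree and isoperimetric dimension above two, once the edges have a large constant multiplicity, odd or even. The proof establishes versions of the Dirichlet and Thomson principles that survive conditioning any number of vertices to be balanced.
\end{abstract}

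\section{Introduction}

Graphs in this paper may have parallel edges but have no loops. Let $G=(V,E)$ be a finite connected graph with $n$ vertices, all of even degree. The \emph{imbalance} of a vertex in an orientation is half the difference between its out-degree and its in-degree. We write $\EO(G,q)$ for the number of orientations with imbalance vector $q\in\Integers^V$, so that $\EO(G):=\EO(G,0)$ counts the Eulerian orientations.

The number $\EO(G)$ is the partition function of Pauling's model of ice~\cite{Pauling}. Its growth rate was found by Lieb~\cite{Lieb} for the square lattice and by Baxter~\cite{Baxter} for the triangular lattice. General bounds appear in~\cite{Schrijver,IMZentropy,SVY}, and randomised approximation schemes in~\cite{MW,ChenLiu}.

Precise asymptotics started with McKay's enumeration of regular tournaments~\cite{McKay}. Isaev, Iyer and McKay~\cite{IIM} estimated $\EO(G,q)$ for good expanders whose degrees exceed $n^{1/3}$ by a power of $n$. Isaev, McKay and Zhang~\cite{IMZ} obtained a full asymptotic expansion of $\EO(G)$ for good expanders of degree $d\gg\log^8n$. These results say that the imbalance vector of a random orientation behaves like a Gaussian vector whose covariance matrix is a quarter of the Laplacian. Their proofs show that an $n$-dimensional Fourier integral concentrates where all the angles are close together. This is not to be expected when the degrees are bounded.

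For bounded degrees, the basic test of the Gaussian picture is the ratio
\[
   M_k(x,y):=\frac{\EO\bigl(G,k(\one_x-\one_y)\bigr)}{\EO(G)},
\]
where $x\ne y$ and $\one_x$ is the indicator vector of $x$. Physicists call the unbalanced vertices \emph{monopoles}, and say that they are \emph{deconfined} if $M_1(x,y)$ is bounded below uniformly in $x$, $y$ and the size of the graph. This is the defining feature of the Coulomb phase predicted for ice in three dimensions~\cite{CMS,Henley}.

In the Fourier integral, deconfinement is long-range order for a spin system with rotational symmetry. Such order has been proved for other models by reflection positivity~\cite{FSS}, including the dimer model~\cite{Taggi}, and by a statistical argument of Garban and Spencer~\cite{GS}. The first method needs mirror symmetries and the second needs nonnegative spin weights. Here an edge $jk$ has the weight $\cos(\theta_j-\theta_k)$, so the integrand can change sign when some edges have odd multiplicity.

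In this paper we prove deconfinement, and determine $M_k(x,y)$ to first order, under an assumption on the electrical network of $G$ alone.

\subsection{Main results}

Give each edge $e$ a reference direction, from $e^-$ to $e^+$. For $u\in\Reals^V$ and $\theta\in\Reals^E$, put
\[
   (\nabla u)_e:=u_{e^-}-u_{e^+},\qquad
   \dv\theta:=\sum_{e\in E}\theta_e(\one_{e^-}-\one_{e^+}).
\]
The Laplacian is $L=\dv\nabla$. A \emph{unit flow} from $x$ to $y$ is any $\theta$ with $\dv\theta=\one_x-\one_y$. If $Lu=\one_x-\one_y$, then $i=\nabla u$ is the \emph{unit current}, and
\[
    R(x,y):=u_x-u_y=\sum_{e\in E} i_e^2
\]
is the \emph{effective resistance}.

\begin{thm}\label{T:main}
There is an absolute constant $c>0$ with the following property. Let $G$ be a connected graph with even degrees, let $0<\eta\le1$, and let $0<\eps\le c\eta$. Assume that every two distinct vertices are joined by a unit flow $\theta$ with
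\begin{equation}\label{eq:H}
     \sum_{e\in E}|\theta_e|^{2-\eta}\le\eps .
\end{equation}
Then the following hold for all distinct $x,y\in V$ and all $k\in\Integers$, with absolute implicit constants.
\begin{itemize}\itemsep=0pt
\item[(a)] $M_k(x,y)=1+O(k^2\eps)$.
\item[(b)] If the unit current from $x$ to $y$ satisfies \eqref{eq:H}, then
\[
     M_k(x,y)=\exp\bigl(-2k^2R(x,y)\bigr)+O(k^2\eps^2/\eta).
\]
\end{itemize}
\end{thm}

We illustrate the assumption with three families. Let $mH$ denote the graph obtained from $H$ by replacing each edge with $m$ parallel edges.

A \emph{$d$-dimensional lattice} is a connected graph $\Gamma$ on which $\Integers^d$ acts freely by automorphisms, with finitely many orbits of vertices and edges. Its \emph{tori} are the graphs $\Gamma/\ell\,\Integers^d$ for large $\ell$.

An infinite connected graph $\Gamma$ of bounded degree has \emph{isoperimetric dimension above two} if there are $a>0$ and $\nu>2$ such that at least $a|U|^{1-1/\nu}$ edges leave each finite set $U$ of vertices. Every transient vertex-transitive graph of finite degree has this property; see \cite[Section~5]{Woess}. A \emph{wired subgraph} of $\Gamma$ is formed by identifying all the vertices outside a finite set and deleting the resulting loops.

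\begin{cor}\label{C:examples}
Let $G$ have even degrees and satisfy one of the following conditions.
\begin{itemize}\itemsep=0pt
\item[(i)] The second smallest eigenvalue of the Laplacian of $G$ is at least $m$.
\item[(ii)] $G=mH$, where $H$ is a torus of a lattice $\Gamma$ of dimension $d\ge3$.
\item[(iii)] $G=mH$, where $H$ is a wired subgraph of a graph $\Gamma$ of isoperimetric dimension above two.
\end{itemize}
If $m\ge m_0$, then for all distinct $x,y$ we have $R(x,y)=O(1/m)$ and
\[
    M_1(x,y)=\exp\Bigl(-2R(x,y)+O\Bigl(\frac{\log m}{m^2}\Bigr)\Bigr).
\]
The number $m_0$ and the implicit constants are absolute in case (i), and depend only on $\Gamma$ in cases (ii) and (iii).
\end{cor}

By Cheeger's inequality, case (i) covers the expanders of \cite{IIM,IMZ} as soon as the degree exceeds a constant depending on the expansion. Case (ii) covers the lattices of cubic and hexagonal ice with $m$-fold edges.

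Deconfinement has a geometric consequence. Pairing up the half-edges at every vertex decomposes $E$ into circuits. Choose a uniformly random Eulerian orientation, and at each vertex independently choose a uniformly random matching of the incoming half-edges to the outgoing ones. Call the result the \emph{random circuit partition}.

\begin{cor}\label{C:circuits}
Under the assumptions of Theorem~\ref{T:main}, choose independent uniformly random half-edges at two distinct vertices. They lie on the same circuit of the random circuit partition with probability $\frac12+O(\eps)$.
\end{cor}

Theorem~\ref{T:main} comes from a statement about any number of unbalanced vertices. Let $Q$ be the imbalance vector of a uniformly random orientation. For $A\subseteq V$, let $\Var_A$ denote variance conditional on the event that $Q_v=0$ for all $v\notin A$. For $\theta\in\Reals^E$, list the numbers $|\theta_e|$ in decreasing order as $\theta_{(1)}\ge\theta_{(2)}\ge\cdots$, and define
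\[
    \En_\kappa(\theta):=\sum_{j\ge1}(2j)^{\kappa}\,\theta_{(j)}^2 .
\]

\begin{thm}\label{T:DT}
Under the assumptions of Theorem~\ref{T:main}, let $\kappa:=\eps/(2c)$. The following hold for every $A\subseteq V$ with $|A|\ge2$ and every $u\in\Reals^V$.
\begin{itemize}\itemsep=0pt
\item[(a)] $4\Var_A(u\cdot Q)\le\En_\kappa(\nabla u)$.
\item[(b)] If $\dv\theta$ vanishes outside $A$, then $4\Var_A(u\cdot Q)\,\En_\kappa(\theta)\ge(u\cdot\dv\theta)^2$.
\end{itemize}
\end{thm}

For a Gaussian vector with the covariance of $Q$, both inequalities hold with $\kappa=0$, and they are the classical principles of Dirichlet and Thomson.

Assumption \eqref{eq:H} forces the degrees to exceed a large constant. In particular, we do not prove deconfinement for the diamond lattice with single edges. Some smallness assumption is necessary, as the next result shows.

\begin{prop}\label{P:confined}
Let $\Gamma$ be a simple $3$-regular lattice. There are $C,a>0$ such that, if $G$ is the line graph of a large torus of $\Gamma$, then
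$M_1(x,y)\le Ce^{-a\operatorname{dist}(x,y)}$ for all distinct vertices $x,y$ of $G$.
\end{prop}

For example, the hyperkagome lattice is the line graph of a three-dimensional $3$-regular lattice. Its monopoles are therefore confined for single edges and deconfined for edges of large multiplicity. In the plane, confinement on the kagome lattice is the counterpart of the ordering of three-colourings of the diced lattice, proved by Koteck\'y, Salas and Sokal~\cite{KSS}.

\subsection{Overview of the paper}

We balance the vertices one at a time. The generating polynomial of the out-degrees is real stable, and it remains so after each conditioning. Stability has been used in this way for lower bounds on $\EO(G)$ (see~\cite{CS}), following Gurvits's work on permanents~\cite{Gurvits}. We use it to follow the covariance matrix, which is always the Laplacian of a weighted graph.

For a Gaussian vector, conditioning on one coordinate replaces this Laplacian by a Schur complement. In Section~\ref{S:stable} we show that the same is true for stable vectors, up to the Dirichlet energy at that coordinate divided by its variance. A greedy choice of the order makes the errors add up to a harmonic series, much as in the approximate Gaussian elimination of Kyng and Sachdeva~\cite{KS}. Thus $N$ conditionings lose a factor $N^{O(\eps)}$.

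This loss is too large when $N=n$. In Section~\ref{S:proof} we sort the edges into shells of doubly exponential size, according to the flow they carry, and condition from the outermost shell inwards. The loss in each shell then multiplies only the energy in that shell and beyond it. The variance bounds needed along the way follow from the same inequality, by induction on the set of balanced vertices.

Section~\ref{S:examples} proves Corollaries~\ref{C:examples} and~\ref{C:circuits} and Proposition~\ref{P:confined}.

\section{Conditioning stable random vectors}\label{S:stable}

A nonzero real polynomial is \emph{stable} if it does not vanish when all its variables have positive imaginary part. Differentiating a stable polynomial, or setting a variable to zero, gives a polynomial that is stable or identically zero \cite[Lemma~2.4]{Wagner}.

Call a random vector $X=(X_v)_{v\in A}$ with finitely many values \emph{admissible} if
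\begin{itemize}\itemsep=0pt
\item $\sum_vX_v=0$, and $X$ has the same distribution as $-X$;
\item for some constant vector $s$, the entries of $X+s$ are nonnegative integers and the polynomial $P(z):=\E\prod_vz_v^{X_v+s_v}$ is stable.
\end{itemize}
The polynomial $P$ is then homogeneous. The second condition is the strong Rayleigh property of Borcea, Br\"and\'en and Liggett~\cite{BBL}. If $\pr(X_v=0)>0$, then conditioning on $X_v=0$ and deleting that coordinate amounts to extracting the coefficient of $z_v^{s_v}$, so it preserves admissibility.

We will use the following consequence of a theorem of Helton and Vinnikov~\cite{HV}, due to Lewis, Parrilo and Ramana.

\begin{lemma}[\cite{LPR}]\label{L:Lax}
Let $h(r,w,t)$ be a real homogeneous polynomial of degree $N$ with $h(1,0,0)=1$. Suppose that $r\mapsto h(r,w,t)$ has only real zeros for all real $w,t$. Then there are real symmetric $N\times N$ matrices $K,B$ such that $h(r,w,t)=\det(rI+wK+tB)$.
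\end{lemma}

Let $X$ be admissible, fix $v\in A$, and write $n_x:=X_x+s_x$. For any $u\in\Reals^A$, stability shows that the lemma applies to $P(r\one+w\one_v+tu)$, where $\one$ is the all-ones vector. After an orthogonal change of basis, we obtain
\begin{equation}\label{eq:det}
    P(\one+w\one_v+tu)=\det(I+wK+tB^u),\qquad K=\operatorname{diag}(a_1,\ldots,a_N).
\end{equation}
Setting $t=0$ gives
\begin{equation}\label{eq:pw}
    p(w):=\E(1+w)^{n_v}=\prod_j(1+wa_j).
\end{equation}
Hence $K$ can be taken to be the same for all $u$. Since $p(w)>0$ for $w>-1$, all the $a_j$ lie in $[0,1]$.

Define $r_j:=(1+wa_j)^{-1}$, and $\E_w[Z]:=\E[Z(1+w)^{n_v}]/p(w)$ for a random variable~$Z$. For $x\ne v$, write $B^x$ for the matrix in \eqref{eq:det} with $u=\one_x$. It is positive semidefinite, because $\det(I+tB^x)=\E(1+t)^{n_x}>0$ for $t\ge0$. The coefficient of $t$ in \eqref{eq:det} gives $\E_w[n_x]=\sum_jr_jB^x_{jj}$. As $\E X_x=0$ and $r_j-1=-wa_jr_j$, we get
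\begin{equation}\label{eq:mean}
     \E_w[X_x]=-w\sum_j\beta_{xj}r_j,\qquad \beta_{xj}:=a_jB^x_{jj}\ge0 .
\end{equation}
Differentiating at $w=0$ yields
\begin{equation}\label{eq:cond}
     c_{vx}:=-\Cov(X_v,X_x)=\sum_j\beta_{xj}\ge0 .
\end{equation}
Since $\sum_xX_x=0$, the covariance matrix of $X$ is the Laplacian with conductances $c_{vx}$. That is, $\Var X_v=\sum_{x\ne v}c_{vx}$ and
\begin{equation}\label{eq:D}
   D(u):=\Var(u\cdot X)=\tfrac12\sum_{v\in A}D_v(u),\qquad
   D_v(u):=\sum_{x\ne v}c_{vx}(u_x-u_v)^2 .
\end{equation}
Note that $0\le D_v(u)\le D(u)$.

\subsection{A single coordinate}

In this subsection, $X_v$ is integer-valued and $\sigma^2:=\Var X_v\ge1$.

By \eqref{eq:pw}, $n_v$ is distributed as a sum of independent Bernoulli variables with means $a_j$. The symmetry of $X_v$ implies that the multiset of those $a_j$ lying in $(0,1)$ is invariant under $a\mapsto1-a$. Also $\sum_ja_j=s_v$ is an integer, so the value $\frac12$ occurs an even number of times. These $a_j$ can therefore be grouped into pairs $\{a,1-a\}$.

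Let $w=e^{i\alpha}-1$ with $|\alpha|<\pi$, so that $2|\alpha|/\pi\le|w|\le|\alpha|$ and $|w|\le2$. Then
\[
   |1+wa|^2=|1+w(1-a)|^2=1-a(1-a)|w|^2 ,
\]
and
\begin{equation}\label{eq:phi}
    \varphi(\alpha):=\E e^{i\alpha X_v}=\prod_{\text{pairs}}\bigl(1-a(1-a)|w|^2\bigr),
    \qquad \sum_{\text{pairs}}a(1-a)=\tfrac12\sigma^2 .
\end{equation}
Every factor of $|p(w)|=\prod_j|1+wa_j|$ that differs from $1$ occurs at least twice. Multiplying $|p(w)|$ by $|r_jr_k|$ thus deletes at most two factors, even if $j=k$. Consequently, for all $j,k$,
\begin{equation}\label{eq:prr}
    |p(w)r_j|\le|p(w)r_jr_k|\le\exp\bigl(-\tfrac12|w|^2(\sigma^2-\tfrac12)\bigr)\le 3e^{-\sigma^2\alpha^2/5}.
\end{equation}

\begin{lemma}\label{L:local}
We have $\pr(X_v=0)\ge1/(2\pi\sigma)$ and, uniformly for $k\in\Integers$,
\[
    \frac{\pr(X_v=k)}{\pr(X_v=0)}=e^{-k^2/(2\sigma^2)}+O(k^2\sigma^{-4}).
\]
\end{lemma}

\begin{proof}
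By \eqref{eq:phi}, $\varphi\ge0$ everywhere and $\varphi(\alpha)\ge\frac12$ for $|\alpha|\le1/\sigma$. Fourier inversion gives the first claim.

Next, $\varphi(\alpha)\le e^{-\sigma^2\alpha^2/5}$ for $|\alpha|<\pi$, and $\log\varphi(\alpha)=-\frac12\sigma^2\alpha^2+O(\sigma^2\alpha^4)$ for $|\alpha|\le1$. Hence
\[
    \varphi(\alpha)=e^{-\sigma^2\alpha^2/2}+O\bigl(\sigma^2\alpha^4e^{-\sigma^2\alpha^2/5}\bigr)\qquad(|\alpha|<\pi).
\]
Integrating against $1$ and against $1-\cos k\alpha=O(k^2\alpha^2)$, we find that
\begin{align*}
   \sqrt{2\pi}\,\sigma\,\pr(X_v=0)&=1+O(\sigma^{-2}),\\
   \sqrt{2\pi}\,\sigma\,\bigl(\pr(X_v=0)-\pr(X_v=k)\bigr)&=1-e^{-k^2/(2\sigma^2)}+O(k^2\sigma^{-4}).
\end{align*}
Divide the second line by the first, and use the first claim and $1-e^{-k^2/(2\sigma^2)}\le k^2/\sigma^2$.
\end{proof}

Say that $u\in\Reals^A$ is \emph{harmonic at} $v$ if $\sum_{x\ne v}c_{vx}(u_x-u_v)=0$, or equivalently if $u\cdot X$ and $X_v$ are uncorrelated. For a Gaussian vector they would then be independent. The next lemma is our substitute for this fact.

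\begin{lemma}\label{L:step}
There is an absolute constant $C_1\ge1$ such that, if $u$ is harmonic at $v$, then
\[
     \bigl|\Var(u\cdot X\mid X_v=0)-D(u)\bigr|\le\frac{C_1}{\sigma^2}\,D_v(u).
\]
\end{lemma}

\begin{proof}
Adding a constant to $u$ changes nothing, so assume that $u_v=0$. Write
\[
   f:=u\cdot X,\quad F:=\sum_xu_xn_x,\quad F_2:=\sum_xu_x^2n_x,\quad B:=B^u,\quad \Delta:=D_v(u).
\]
Thus $f=F-\E F$, and $\prod_x(1+tu_x)^{n_x}=1+tF+\frac12t^2(F^2-F_2)+O(t^3)$. Comparing the coefficients of $t$ and $t^2$ in \eqref{eq:det} gives
\[
    \E_w[F]=\sum_jr_jB_{jj},\qquad
    \E_w[F^2-F_2]=\Bigl(\sum_jr_jB_{jj}\Bigr)^2-\sum_{j,k}r_jr_kB_{jk}^2 .
\]
Therefore $\E_w[f^2]=(\E_w[f])^2+\E_w[F_2]-\sum_{j,k}r_jr_kB_{jk}^2$. Subtracting the case $w=0$, we obtain
\begin{equation}\label{eq:three}
   \E_w[f^2]-\E[f^2]=(\E_w[f])^2+\sum_{x\ne v}u_x^2\,\E_w[X_x]+\sum_{j,k}B_{jk}^2(1-r_jr_k).
\end{equation}
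We treat the three terms on the right in turn, using $r_j=1-wa_jr_j$.

Let $\nu_j:=\sum_{x\ne v}u_x\beta_{xj}$. Harmonicity and \eqref{eq:cond} give $\sum_j\nu_j=0$. The Cauchy--Schwarz inequality gives $\sum_j|\nu_j|\le\sum_xc_{vx}|u_x|\le\sigma\Delta^{1/2}$. By \eqref{eq:mean},
\begin{equation}\label{eq:t1}
      \E_w[f]=w^2\sum_j\nu_ja_jr_j .
\end{equation}
Let $\mu_j:=\sum_{x\ne v}u_x^2\beta_{xj}\ge0$, so that $\sum_j\mu_j=\Delta$. Again by \eqref{eq:mean},
\begin{equation}\label{eq:t2}
     \sum_{x\ne v}u_x^2\,\E_w[X_x]=-w\Delta+w^2\sum_j\mu_ja_jr_j .
\end{equation}
Finally, let $m_{jk}:=B_{jk}^2(a_j+a_k)\ge0$. Applying the identity $1-r_jr_k=wr_jr_k(a_j+a_k+wa_ja_k)$ twice gives
\begin{equation}\label{eq:t3}
    \sum_{j,k}B_{jk}^2(1-r_jr_k)=w\sum_{j,k}m_{jk}+w^2\sum_{j,k}\gamma_{jk}r_jr_k,
\end{equation}
where $\gamma_{jk}:=B_{jk}^2a_ja_k-m_{jk}(a_j+a_k+wa_ja_k)$. For $|w|\le2$ we have $|\gamma_{jk}|\le5m_{jk}$.

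The derivative of the left side of \eqref{eq:three} at $w=0$ is $\Cov(f^2,X_v)$, which is zero because $X$ is symmetric. By \eqref{eq:t1}--\eqref{eq:t3}, this forces $\sum_{j,k}m_{jk}=\Delta$, and the two terms linear in $w$ cancel.

Now put $w=e^{i\alpha}-1$, multiply \eqref{eq:three} by $p(w)$, and apply \eqref{eq:prr}:
\[
    \bigl|\E\bigl[(f^2-\E[f^2])e^{i\alpha X_v}\bigr]\bigr|
    \le3\Delta\,(\sigma^2\alpha^4+6\alpha^2)\,e^{-\sigma^2\alpha^2/5}.
\]
Integration over $\alpha$ gives $\E\bigl[(f^2-\E[f^2]);\,X_v=0\bigr]=O(\Delta\sigma^{-3})$. Divide by $\pr(X_v=0)\ge1/(2\pi\sigma)$. The lemma follows, since $f$ has mean zero both before and after the conditioning.
\end{proof}

\subsection{Many coordinates}

For $b\in\Reals^A$, define
\[
    \Res(X,b):=\sup_{u\in\Reals^A}\bigl(2u\cdot b-\Var(u\cdot X)\bigr)\in[0,\infty].
\]
Two properties are immediate. If $\Res(X,b)$ is finite, then rescaling $u$ shows that
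\begin{equation}\label{eq:CS}
    (u\cdot b)^2\le\Res(X,b)\Var(u\cdot X).
\end{equation}
If $X$ and $X'$ are independent, then
\begin{equation}\label{eq:subadd}
    \Res(X+X',b+b')\le\Res(X,b)+\Res(X',b').
\end{equation}

\begin{lemma}\label{L:many}
Let $X$ be admissible, let $0<\delta\le\frac12$, and let $S\subseteq A$ be a set of $N$ integer-valued coordinates with $\pr(X_S=0)>0$. Suppose that
\[
    \Var(X_v\mid X_T=0)\ge C_1/\delta\qquad\text{for all $T\subset S$ and $v\in S\setminus T$}.
\]
Let $X'$ be $X$ conditioned on $X_S=0$. Then
\begin{itemize}\itemsep=0pt
\item[(a)] $\Var(u\cdot X')\le(N+1)^{8\delta}\Var(u\cdot X)$ for all $u\in\Reals^A$;
\item[(b)] $\Res(X',b)\le(N+1)^{8\delta}\,\Res(X,b)$ for all $b\in\Reals^A$ that vanish on $S$.
\end{itemize}
\end{lemma}

\begin{proof}
In each part we find $v\in S$ such that conditioning on $X_v=0$ multiplies the quantity in question by at most $1+4\delta/N$. The assumptions pass to the conditioned vector and the set $S\setminus\{v\}$. Induction then finishes the proof, as $\prod_{j=1}^N(1+4\delta/j)\le(N+1)^{8\delta}$.

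(a) The left side does not depend on the values of $u$ on $S$, so we may choose them to minimise $D(u)$. Then $u$ is harmonic at every vertex of $S$. By \eqref{eq:D}, some $v\in S$ has $D_v(u)\le2D(u)/N$. Lemma~\ref{L:step} gives $\Var(u\cdot X\mid X_v=0)\le(1+2\delta/N)D(u)$.

(b) We may assume that $\Res:=\Res(X,b)$ is finite. The supremum is then attained at some $u$, and
\[
    D(u)=\Res,\qquad 2(u+h)\cdot b-D(u+h)=\Res-D(h)\quad\text{for all $h\in\Reals^A$}.
\]
Choose $v\in S$ with $D_v(u)\le2\Res/N$. Since $b_v=0$, the expression $2g\cdot b-\Var(g\cdot X\mid X_v=0)$ does not depend on $g_v$. It is therefore enough to bound it when $g=u+h$ is harmonic at $v$. By Lemma~\ref{L:step}, it is then at most
\[
    \Res-D(h)+\delta D_v(u+h)\le\Res-D(h)+2\delta D_v(u)+2\delta D(h)\le(1+4\delta/N)\,\Res .\qedhere
\]
\end{proof}

\section{Eulerian orientations and the proof of Theorem~\ref{T:main}}\label{S:proof}

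Take $c:=1/(256C_1)$ and adopt the assumptions of Theorem~\ref{T:main}. Put $\delta:=4C_1\eps$, so that
\[
     C_1/\delta=\frac1{4\eps}\ge1,\qquad \kappa=32\delta\le\tfrac12\eta .
\]

\subsection{Preliminaries}

Let $(\xi_e)_{e\in E}$ be independent uniform signs. For $F\subseteq E$, let
\[
     Q^F:=\tfrac12\sum_{e\in F}\xi_e(\one_{e^-}-\one_{e^+}),
\]
so that $Q=Q^E$. This vector is admissible, since after a shift its generating polynomial is $\prod_{e\in F}\frac12(z_{e^-}+z_{e^+})$. Let $\theta^F$ agree with $\theta$ on $F$ and vanish elsewhere. Then
\begin{equation}\label{eq:free}
    \Var(u\cdot Q^F)=\tfrac14\sum_{e\in F}(\nabla u)_e^2,\qquad
    \Res(Q^F,\dv\theta^F)\le4\sum_{e\in F}\theta_e^2 ,
\end{equation}
where the inequality follows from $2\theta_et-\frac14t^2\le4\theta_e^2$.

\begin{lemma}\label{L:energy}
If $\theta$ satisfies \eqref{eq:H}, then $\En_\kappa(\theta)\le\eps$ and $\En_\kappa(\theta)\le\sum_e\theta_e^2+2\kappa\eps/\eta$.
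\end{lemma}

\begin{proof}
By \eqref{eq:H}, all $|\theta_e|$ are at most $1$, so $\sum_e\theta_e^2\le\eps\le\frac12$. Hence $2j\,\theta_{(j)}^2\le1$ for every $j$, and
\[
     \En_\kappa(\theta)\le\En_{\eta/2}(\theta)\le\sum_j\theta_{(j)}^{2-\eta}\le\eps .
\]
For the second claim, apply $t^a\le1+at$ with $t=(2j)^{\eta/2}$ and $a=2\kappa/\eta\le1$.
\end{proof}

\subsection{Conditioning from the outside inwards}

Call a set $A\subseteq V$ \emph{good} if $\Var_AQ_v\ge1/(4\eps)$ for all $v\in A$. All the conditioning events below have positive probability, since $G$ has an Eulerian orientation.

\begin{lemma}\label{L:shells}
Let $|A|\ge2$, and suppose that every set strictly containing $A$ is good. Then both conclusions of Theorem~\ref{T:DT} hold for $A$.
\end{lemma}

\begin{proof}
Order the edges as $e_1,e_2,\ldots$ by decreasing $|\nabla u|$ for part (a), and by decreasing $|\theta|$ for part (b). For $k\ge0$, define
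\[
    E_k:=\{e_j:2j<2^{2^k}\},\qquad A_k:=A\cup\{\text{ends of edges in }E_k\}.
\]
Then $E_0=\emptyset$ and $A_0=A$, while $E_k=E$ and $A_k=V$ for large $k$. For $k\ge1$ let $F_k:=E_k\setminus E_{k-1}$.

Let $Y^k$ be $Q^{E\setminus E_k}$ conditioned to vanish outside $A_k$. No edge of $E_k$ has an end outside $A_k$. So this is the same as conditioning $Q$ to vanish there, and the event does not involve the signs on $E_k$. In particular, $Y^0$ is $Q$ conditioned to vanish outside $A$, and $Y^k=0$ for large $k$.

Fix $k\ge1$ and let $X$ be the sum of independent copies of $Y^k$ and $Q^{F_k}$. Then $X$ is distributed as $Q^{E\setminus E_{k-1}}$ conditioned to vanish outside $A_k$, so it is admissible. Conditioning it further to vanish on $S:=A_k\setminus A_{k-1}$ gives $Y^{k-1}$.

The vectors $Q^{E\setminus E_{k-1}}$ and $Q$ agree outside $A_{k-1}$. Hence the coordinates of $X$ in $S$ are integers, and for $T\subset S$ and $v\in S\setminus T$,
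\[
     \Var(X_v\mid X_T=0)=\Var_{A_k\setminus T}Q_v\ge C_1/\delta .
\]
The inequality holds because $A_k\setminus T$ contains both $A$ and the vertex $v\notin A$, and is therefore good. Thus Lemma~\ref{L:many} applies to $X$ and $S$. Since $|S|+1\le2|E_k|+1\le2^{2^k}$, the factor it loses is at most $\lambda_k:=2^{8\delta\cdot2^k}$.

For part (a), Lemma~\ref{L:many}(a) and \eqref{eq:free} give
\begin{equation}\label{eq:recA}
    \Var(u\cdot Y^{k-1})\le\lambda_k\Bigl(\Var(u\cdot Y^k)+\tfrac14\sum_{e\in F_k}(\nabla u)_e^2\Bigr).
\end{equation}
For part (b), let $b_k:=\dv\theta^{E\setminus E_k}=\dv\theta-\dv\theta^{E_k}$. This vector vanishes outside $A_k$, and it is zero for large $k$. As $b_{k-1}=b_k+\dv\theta^{F_k}$, Lemma~\ref{L:many}(b), \eqref{eq:subadd} and \eqref{eq:free} give
\begin{equation}\label{eq:recB}
    \Res(Y^{k-1},b_{k-1})\le\lambda_k\Bigl(\Res(Y^k,b_k)+4\sum_{e\in F_k}\theta_e^2\Bigr).
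\end{equation}

On iterating \eqref{eq:recA} or \eqref{eq:recB}, the term of an edge $e_j\in F_k$ is multiplied by
\[
    \lambda_1\cdots\lambda_k\le2^{8\delta\cdot2^{k+1}}=\bigl(2^{2^{k-1}}\bigr)^{\kappa}\le(2j)^\kappa,
\]
where the last step uses $e_j\notin E_{k-1}$. Therefore $\Var(u\cdot Y^0)\le\frac14\En_\kappa(\nabla u)$, which is (a). Likewise $\Res(Y^0,\dv\theta)\le4\En_\kappa(\theta)$, which gives (b) by \eqref{eq:CS}.
\end{proof}

\subsection{Proofs of Theorems~\ref{T:DT} and~\ref{T:main}}

\begin{proof}[Proof of Theorem~\ref{T:DT}]
By Lemma~\ref{L:shells}, it suffices to show that every $A$ with $|A|\ge2$ is good. If not, choose a largest such $A$ that is not good. Then Lemma~\ref{L:shells} applies to $A$. Given $x\in A$, take another vertex $y\in A$ and a unit flow $\theta$ from $x$ to $y$ satisfying \eqref{eq:H}. Conclusion (b) with $u=\one_x$, together with Lemma~\ref{L:energy}, gives
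\[
     1\le4\,\En_\kappa(\theta)\Var_AQ_x\le4\eps\Var_AQ_x .
\]
So $A$ is good, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Let $A=\{x,y\}$ and let $X$ be $Q$ conditioned to vanish outside $A$. Then $X_y=-X_x$ and $M_k(x,y)=\pr(X_x=k)/\pr(X_x=0)$. Since $A$ is good, $\sigma^2:=\Var X_x\ge1/(4\eps)$. Lemma~\ref{L:local} gives
\begin{equation}\label{eq:Mk}
     M_k(x,y)=e^{-k^2/(2\sigma^2)}+O(k^2\eps^2),
\end{equation}
which implies (a).

For (b), let $i=\nabla u$ be the unit current and $R=R(x,y)$. Then $u\cdot X=RX_x$ and $u\cdot\dv i=R$. Both parts of Theorem~\ref{T:DT}, with $\theta=i$, yield
\[
     \frac{R^2}{\En_\kappa(i)}\le\frac1{4\sigma^2}\le\En_\kappa(i).
\]
By Lemma~\ref{L:energy}, $\En_\kappa(i)\le R+2\kappa\eps/\eta$. Hence
\[
     \Bigl|\frac1{4\sigma^2}-R\Bigr|\le\frac{2\kappa\eps}{\eta}=O(\eps^2/\eta).
\]
Substituting this into \eqref{eq:Mk} proves (b).
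\end{proof}

\section{Expanders, lattices and circuits}\label{S:examples}

\subsection{Proof of Corollary~\ref{C:examples}}

Condition \eqref{eq:H} follows from any $\ell^p$ bound on the potential.

\begin{lemma}\label{L:lp}
Suppose that $Lu=\one_x-\one_y$ and $\|u\|_p\le\rho$, where $1\le p<\infty$. If $0<\eta\le1/(2p+2)$, then the current $i=\nabla u$ satisfies
$\sum_e|i_e|^{2-\eta}=O(p\rho^{1-\eta})$.
\end{lemma}

\begin{proof}
The current is a convex combination of unit flows along paths from $x$ to $y$ on which $u$ decreases. So the edges at any one vertex have $\sum|i_e|\le2$, and the edges crossing any one level of $u$ have $\sum|i_e|\le1$.

Let $s>0$. Integrating over the levels in $[-s,s]$ shows that the edges with $|u|\le s$ at both ends have $\sum i_e^2\le2s$. At most $(\rho/s)^p$ vertices have $|u|>s$. For $t>0$, the choice $s=\rho(t/\rho)^{1/(p+1)}$ therefore gives
\[
     \sum_{e\,:\,|i_e|\le t}i_e^2\le2s+2t(\rho/s)^p=4\rho\,(t/\rho)^{1/(p+1)} .
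\]
Every edge has $|i_e|\le2\rho$. Grouping the edges by $2^{-j}\rho<|i_e|\le2^{1-j}\rho$, we get
\[
    \sum_e|i_e|^{2-\eta}\le\sum_{j\ge0}4\rho\,2^{(1-j)/(p+1)}(2^{-j}\rho)^{-\eta}
    \le8\rho^{1-\eta}\sum_{j\ge0}2^{-j/(2p+2)}=O(p\rho^{1-\eta}).\qedhere
\]
\end{proof}

It now suffices to find, in each case of the corollary, a fixed $p$ such that every pair $x,y$ has a potential with $\|u\|_p=O(1/m)$. Indeed, this gives $R(x,y)=O(1/m)$. With $\eta=1/\log m$, Lemma~\ref{L:lp} shows that all unit currents satisfy \eqref{eq:H} with $\eps=O(1/m)$. For large $m$ we have $\eps\le c\eta$, and Theorem~\ref{T:main}(b) gives the stated formula.

In case (i), the potential orthogonal to $\one$ has $\|u\|_2\le\sqrt2/m$. In the other two cases, the potentials of $mH$ are those of $H$ divided by $m$, so we need $\|u\|_p=O(1)$ for $H$.

In case (ii), take the Fourier transform over $(\Integers/\ell\,\Integers)^d$. The Laplacian becomes a family of Hermitian matrices $L(\omega)$ of fixed size, indexed by frequencies $\omega\in(-\pi,\pi]^d$. Each vertex of $\Gamma$ is joined to its translate by each generator of $\Integers^d$ by a path of bounded length. Applying the Cauchy--Schwarz inequality along these paths shows that the least eigenvalue of $L(\omega)$ is at least a constant times $|\omega|^2$. The fixed matrix $L(0)$ is invertible on vectors with zero sum. Thus the potential orthogonal to $\one$ has $\|\hat u(0)\|=O(1)$, and $\|\hat u(\omega)\|=O(|\omega|^{-2})$ for $\omega\ne0$. By the Hausdorff--Young inequality,
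\[
     \|u\|_4^{4/3}=O\Bigl(1+\ell^{-d}\sum_{\omega\ne0}|\omega|^{-8/3}\Bigr)=O(1),
\]
since $\frac83<d$.

In case (iii), the isoperimetric inequality implies Varopoulos's bound $p_t(x,y)=O(t^{-\nu/2})$ for the transition probabilities of simple random walk on $\Gamma$; see \cite[Section~14]{Woess}. As $\sum_yp_t(x,y)=1$, we have $\|p_t(x,\cdot)\|_p=O(t^{-\nu(1-1/p)/2})$. This is summable in $t$ for any fixed $p>\nu/(\nu-2)$. Let $g_x$ be the potential of the unit current in $H$ from $x$ to the wired vertex, chosen to vanish there, and let $g_x=0$ if $x$ is the wired vertex. Then $g_x(y)$ is the expected number of visits to $y$ by the walk killed at the wired vertex, divided by the degree of $y$. Hence $0\le g_x(y)\le\sum_{t\ge0}p_t(x,y)$, and $u=g_x-g_y$ has $\|u\|_p=O(1)$. This completes the proof.

\subsection{Proof of Corollary~\ref{C:circuits}}

Let $d_v$ denote the degree of $v$. For a pairing $\pi$ of the half-edges at every vertex, let $|\pi|$ be its number of circuits. Each Eulerian orientation is compatible with $W:=\prod_v(d_v/2)!$ pairings, and $\pi$ is compatible with $2^{|\pi|}$ orientations. So $\pi$ occurs with probability $2^{|\pi|}/(W\EO(G))$.

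Now take an orientation with imbalance $\one_x-\one_y$, an outgoing half-edge $h$ at $x$, and an incoming half-edge $h'$ at $y$. Mark an interior point on each of $h$ and $h'$, and reverse the segment between the mark and its vertex. Every vertex is now balanced, one mark is a source, and the other is a sink. The result is compatible with $W$ pairings.

Conversely, given $h,h'$ and $\pi$, such a configuration exists only if the two marks lie on the same circuit of $\pi$, and there are then $2^{|\pi|-1}$ of them. Hence
\[
    \bigl(\tfrac12d_x+1\bigr)\bigl(\tfrac12d_y+1\bigr)M_1(x,y)
    =\tfrac12\sum_{h,h'}\pr(\text{$h$ and $h'$ lie on the same circuit}),
\]
where the sum is over all half-edges $h$ at $x$ and $h'$ at $y$. The probability in the corollary is therefore $\frac12(1+2/d_x)(1+2/d_y)M_1(x,y)$.

A unit flow from $x$ has $\sum_e\theta_e^2\ge1/d_x$, so $1/d_x\le\eps$, and similarly $1/d_y\le\eps$. Theorem~\ref{T:main}(a) completes the proof.

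\subsection{Proof of Proposition~\ref{P:confined}}

Let $H$ be the torus, large enough to be simple, and let $G$ be its line graph. The edges of $G$ split into triangles, one for each vertex of $H$, and every vertex of $G$ lies in two of them. A triangle has two cyclic orientations, which contribute nothing to the imbalances at its corners. Its six other orientations contribute the six permutations of $(1,0,-1)$.

In an orientation with imbalance $\one_x-\one_y$, the non-cyclic triangles therefore form disjoint cycles of $H$ together with one path. The path begins at an end of the edge $x$ and finishes at an end of the edge $y$, so it has $j\ge\operatorname{dist}(x,y)$ vertices. Reorienting its triangles cyclically, in any of $2^j$ ways, gives an Eulerian orientation. The original orientation can be recovered from this and the path. Paths in $H$ lift to paths in $\Gamma$, so
\begin{equation}\label{eq:saw}
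      M_1(x,y)\le2\sum_{j\ge\operatorname{dist}(x,y)}2^{-j}N_j,
\end{equation}
where $N_j$ is the largest number of $j$-vertex paths of $\Gamma$ with a given first vertex.

Since $\Gamma$ has polynomial growth, we can fix $r$ such that every ball of radius $r$ has fewer than $2^r$ vertices. A directed edge has $2^r$ non-backtracking continuations of length $r$, and two of them must have the same endpoint. Either one of these two repeats a vertex, or following one and returning along the other closes a cycle. In both cases, at least one of the $2^{2r}$ non-backtracking continuations of length $2r$ repeats a vertex. Thus $N_j=O\bigl((2^{2r}-1)^{j/(2r)}\bigr)$, and \eqref{eq:saw} gives the proposition.

\end{document}
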